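\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[authoryear]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\tlb}{\underline{\theta}}
\newcommand{\tub}{\overline{\theta}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\Vl}{\underline{V}}
\newcommand{\vl}{\underline{v}}
\newcommand{\ql}{{\rm q}_{\ell}}
\newcommand{\qb}{\bar{\rm q}}
\newcommand{\qbm}{q^{\rm BM}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\QED}{\hfill Q.E.D.\medskip}

\title{\bf Robust Auctions: Optimal Design under Worst-Case Approval with Competing Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bayesian designer must have her auction approved by an authority that looks only at the worst case. Mishra, Patil, and Pavan solve this problem for one supplier and leave auctions open. We solve it in closed form in Myerson's environment with a common worst type, for any number of asymmetric bidders, without regularity, and for every level of the guarantee. The optimal auction replaces exclusion by a partial award and ranks bidders who miss their reserves by a new index. It is optimal among all dominant-strategy mechanisms and all Bayesian mechanisms without subsidies. For general concave values, we reduce the best single-source auction to the one-supplier problem. With smooth demand and symmetric sellers, splitting the contract does strictly better whenever the quantity floor binds, even though costs are linear. We also give conditions under which the optimum over all Bayesian mechanisms is explicit and pays losing bidders.
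\end{abstract}

\section{Introduction}

An optimal auction earns its advantage by sometimes refusing to trade. Under the designer's model, a reserve price saves more in rents than it loses in forgone transactions. If the model is wrong, the reserve may exclude everyone. A supervisor who has to sign off on the auction will therefore ask how little it can deliver.

\citet{MPP}, henceforth MPP, formalize this situation. An authority approves only mechanisms with the best worst-case payoff, and the designer uses her conjectured model to choose among them. MPP solve the problem for a single supplier and name auctions as a direction for future work. The difficulty with several bidders is that approval imposes a constraint at every profile of types, and each constraint ties together the payments of all bidders.

In this paper, we solve the problem in the environment of \citet{M81}. The main result, Proposition \ref{prop:main}, is easiest to describe for a sale. A divisible asset is offered to bidders with independent values in $[\underline w,\overline w]$, and revenue must be at least $g\le\underline w$ at every profile. Suppose for now that the distributions are regular. If someone's value exceeds her monopoly price, the winner is the same as in Myerson's auction. Otherwise, the winner is the bidder with the highest value of
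\[
\frac{(\text{value})^2\times\text{density at that value}}{\text{monopoly revenue}} .
\]
If the winner's critical value is at least her monopoly price, she buys the asset at that critical value. If it is lower, she buys, at that unit price, just enough to raise $g$, and has the option to buy the rest at her monopoly price. No dominant-strategy mechanism does better, and neither does any Bayesian mechanism with nonnegative payments. An ironed version of the rule covers irregular distributions. The result also gives the whole frontier between expected revenue and the guarantee, which is a straight line.

We then turn to the concave values studied by MPP. Among dominant-strategy auctions that use one supplier, the optimum is obtained by ironing the \emph{value} of MPP's program, viewed as a function of the highest cost served (Proposition \ref{prop:single}). This holds for asymmetric sellers and arbitrary demand uncertainty. The quantity floor now depends on the losing bids.

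With smooth demand, approval overturns two standard conclusions. First, with symmetric sellers, single sourcing is never optimal in dominant strategies when the floor binds (Proposition \ref{prop:split}). The buyer gains from dividing the contract among high-cost sellers, although costs are linear and there is no supply risk. Second, Bayesian incentives become strictly more valuable than dominant strategies. Under conditions we identify, the optimum over all Bayesian mechanisms departs from the Baron--Myerson quantity only where total surplus would fall below the guarantee, and it must pay losing bidders (Proposition \ref{prop:bayes}). We do not determine the best dominant-strategy mechanism under smooth demand once splitting is allowed.

\medskip
\textbf{Organization}. Section \ref{sec:model} describes the model. Section \ref{sec:auctions} derives the optimal auction for linear values and the best single-source auction for concave values. Section \ref{sec:smooth} studies split awards and payments to losers. Section \ref{sec:conc} concludes. The Appendix collects the longer proofs.

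\medskip
\textbf{Related literature}. The criterion is that of MPP, who build on \citet{BM82} and \citet{DP22}. Without approval, the optimal auctions are those of \citet{M81} and, for variable quantities, \citet{DS90}. \citet{K26} also selects among max-min auctions. He uses lexicographic beliefs rather than a conjectured model, and his strongest refinement picks efficient auctions.

A second literature protects the auctioneer against risk or ambiguity. \citet{EF99} and \citet{BOP06} have bidders insure her, using transfers that are restricted only by interim participation. \citet{WHR98} and \citet{BMPSV} fix the allocation rule and choose payments to minimize risk. For dominant strategies, \citet{SY10} and \citet{BCK12} give approximations for a risk-averse seller, and \citet{GT15} study the probability of meeting a revenue target. \citet{XL22} and \citet{CK24} trade off worst-case revenue against performance when a point prediction is correct. Here the prediction is a distribution, the allocation rule is chosen, and the solution is exact. Split awards are studied by \citet{AY89} and, for a buyer who values having several suppliers, by \citet{GNR26}. Our buyer has no such preference.

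We borrow three techniques. Ironing is due to \citet{M81}. Allocating by the slopes of single-agent value curves follows \citet{BR89} and \citet{AFHH13}. Using nonnegative payments to bound a multiplier on profiles by multipliers on individual types parallels a step in \citet{BMPSV}.

\section{Model}\label{sec:model}

\subsection{Environment}

A buyer faces $n\ge2$ sellers. Seller $i$ supplies $q_i\ge0$ at cost $\theta_iq_i$ and privately knows $\theta_i\in\Theta=[\tlb,\tub]\subset\mathbb R_{++}$. Total output $Q=\sum_iq_i$ lies in $[0,\qb]$. We write $\bt=(\theta_1,\dots,\theta_n)$.

The designer conjectures that output is worth $V^\star(Q)$ and that costs are independent, with distributions $F_i$ whose densities $f_i$ are continuous and positive on $\Theta$. Expectations refer to this conjecture. The virtual cost is $z_i(\theta)=\theta+F_i(\theta)/f_i(\theta)$. Seller $i$ is \emph{regular} if $z_i$ is strictly increasing. We assume regularity only where stated.

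The authority admits every joint distribution on $\Theta^n$ and every value function in a set $\mathcal V$. This set contains $V^\star$ and has a pointwise smallest element $\Vl$. Both $V^\star$ and $\Vl$ are continuous and concave and vanish at zero. The function $\Vl({\rm q})-\tub{\rm q}$ has a unique maximizer $\ql$, and its maximum is $G^*>0$. Two specifications receive special attention.

\emph{Linear values.} Here $\qb=1$, $V^\star(Q)=v^\star Q$, and $\Vl(Q)=\vl Q$, with $v^\star\ge\vl>\tub$. Thus $G^*=\vl-\tub$.

\emph{Smooth demand.} Here $V^\star$ and $\Vl$ are strictly concave, with continuous derivatives $P^\star\ge\underline P$ and $P^\star(\qb)<\tlb$. Moreover, $\underline P$ has a strictly negative derivative at $\ql$. Thus $\ql$ is interior and $\underline P(\ql)=\tub$. Apart from the derivative condition, this is essentially the setting of MPP.

\subsection{Procurement mechanisms}

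A mechanism $M$ consists of bounded Borel quantities $q_i(\bt)$ and transfers $t_i(\bt)$. We require ex-post participation throughout: the rent $u_i=t_i-\theta_iq_i$ is nonnegative at every profile. A mechanism is \emph{DSIC} if truthful reporting is a dominant strategy, and \emph{BIC} if it is an equilibrium under the conjecture. It is \emph{single-source} if, at almost every profile, at most one seller supplies.

Let $x_i(\theta_i)$ and $U_i(\theta_i)$ be the interim quantity and rent. By \citet{M81}, BIC holds if and only if $x_i$ is weakly decreasing and $U_i(\theta)=U_i(\tub)+\int_\theta^{\tub}x_i(y)\dd y$. DSIC holds if and only if $q_i$ and $u_i$ satisfy the same conditions for each fixed $\bt_{-i}$. The designer's payoff from a BIC mechanism is
\begin{equation}\label{eq:W}
W(M)\equiv\E\Big[V^\star(Q)-\sum_it_i\Big]=\E\Big[V^\star(Q)-\sum_iz_i(\theta_i)q_i\Big]-\sum_iU_i(\tub).
\end{equation}
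A DSIC mechanism is \emph{normalized} if $u_i(\tub,\bt_{-i})=0$ for all $i$ and $\bt_{-i}$. Normalizing weakly lowers every transfer, and it yields $t_i\le\tub q_i$.

\subsection{Designer's problem}

The \textbf{guarantee} $G(M)$ is the infimum of the buyer's expected payoff over the admissible models. Point masses are admissible, so
\[
G(M)=\inf_{\bt}\Big\{\Vl(Q(\bt))-\sum_it_i(\bt)\Big\}.
\]
When all costs equal $\tub$, participation bounds the expression in braces by $G^*$. Buying $\ql$ from seller 1 at unit price $\tub$ attains this bound. Hence $G^*$ is the best guarantee, as it is with one seller.

Fix $\gamma\in(0,1]$ and let $g=\gamma G^*$. A mechanism is \textbf{approved} if
\begin{equation}\label{eq:approval}
\Vl(Q(\bt))-\sum_it_i(\bt)\ge g\qquad\forall\,\bt\in\Theta^n .
\end{equation}
MPP's main text takes $\gamma=1$, and their supplement allows $\gamma<1$. Since (\ref{eq:approval}) covers every profile of reports, it protects the buyer whatever the participating sellers believe.

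\begin{defn}
A mechanism is \textbf{robustly optimal} in a class if it maximizes $W$ over the approved mechanisms in that class.
\end{defn}

\section{Robustly optimal auctions}\label{sec:auctions}

Both auctions in this section choose the winner in the same way. Take upper semicontinuous functions $J_i:\Theta\to\mathbb R$ with $|J_i|\le CF_i$ for some constant $C$. In the applications, $J_i(\tau)$ is what the designer earns from seller $i$ if that seller is served up to cost $\tau$.

Let $\bar J_i$ be the least concave majorant of $J_i\circ F_i^{-1}$ on $[0,1]$. The \textbf{score} $\sigma_i(\theta)$ is the left derivative of $\bar J_i$ at $F_i(\theta)$, or the right derivative if $\theta=\tlb$. It is weakly decreasing, left-continuous, and finite except possibly at $\tub$. The \textbf{score rule} selects the seller with the highest score, whatever its sign, and breaks ties by label. Seller $i$'s \textbf{threshold} $\tau_i(\bt_{-i})$ is the supremum of the costs with which she wins, or $\tlb$ if there are none.

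\begin{lemma}[scores]\label{lem:scores}
For all $\tau\in\Theta$, $J_i(\tau)\le\int_{\tlb}^{\tau}\sigma_i\dd F_i$, with equality at every threshold of the score rule. Consequently, under that rule, $\sum_i\E[J_i(\tau_i)]=\E[\max_i\sigma_i(\theta_i)]$.
\end{lemma}

\subsection{Myerson-with-a-soft-reserve}

Assume linear values. Offering seller $i$ the price $p\in\Theta$ for the whole unit earns the designer
\[
R_i(p)=(v^\star-p)F_i(p).
\]
Let $r_i$, the Bayesian reserve, be the largest maximizer of $R_i$. To secure the guarantee at unit price $p$, the buyer must purchase the share
\[
s(p)=\frac{g}{\vl-p}\in(0,1].
\]
When $p>r_i$, the designer can offer $p$ for this share and $r_i$ for the rest. This suggests taking
\begin{equation}\label{eq:Jlin}
J_i(p)=\begin{cases}R_i(p)&\text{if }p\le r_i,\\ R_i(r_i)-gL_i(p)&\text{if }p>r_i,\end{cases}
\qquad\text{where}\quad L_i(p)=\frac{R_i(r_i)-R_i(p)}{\vl-p}.
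\end{equation}
The ratio $L_i(p)$ is the designer's expected loss per unit of guarantee.

The largest maximizer of $J_i$ is $r_i$, so its majorant can be computed separately on each side of $r_i$. Therefore
\[
\sigma_i=\varphi_i-g\lambda_i .
\]
Here $\varphi_i\ge0$ is the positive part of Myerson's ironed virtual surplus, and it vanishes above $r_i$. The function $\lambda_i$ vanishes on $[\tlb,r_i]$. Above $r_i$, it is the slope of the greatest convex minorant of $L_i\circ F_i^{-1}$ on $[F_i(r_i),1]$, and it is strictly positive. Neither function depends on $g$. The designer's optimal payoff without approval is $W^{\rm B}=\E[\max_i\varphi_i(\theta_i)]$.

\begin{defn}
\textbf{Myerson-with-a-soft-reserve} selects a winner $i$ by the score rule for (\ref{eq:Jlin}). If $\tau_i\le r_i$, she supplies the whole unit at price $\tau_i$. If $\tau_i>r_i$, she supplies the share $s(\tau_i)$ at unit price $\tau_i$ and, if $\theta_i\le r_i$, the remaining share at unit price $r_i$. Other sellers supply and receive nothing.
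\end{defn}

Call a mechanism \emph{subsidy-free} if $t_i\le\vl q_i$ for every seller at every profile.

\begin{proposition}[optimality of Myerson-with-a-soft-reserve]\label{prop:main}
Suppose values are linear. For all $n$, $F_1,\dots,F_n$, and $\gamma\in(0,1]$, Myerson-with-a-soft-reserve is robustly optimal among all DSIC mechanisms and among all subsidy-free BIC mechanisms. Its payoff is
\begin{equation}\label{eq:value}
W^{\rm B}-g\,\E\Big[\min_i\lambda_i(\theta_i)\Big].
\end{equation}
\end{proposition}

The intuition is as follows. Where some seller meets her reserve, the allocation is constrained by the size of the contract, and the designer gives it to the seller with the highest $\varphi_i$. Where none does, it is constrained by the guarantee, and the designer obtains it from the seller with the lowest $\lambda_i$. The proof shows that nothing is gained by combining contributions from several sellers or by moving payments across profiles. Note that $s$ is increasing: among profiles where every seller misses her reserve, the buyer purchases \emph{more} when the price is higher.

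\begin{corollary}[regular sellers]\label{cor:regular}
If all sellers are regular, no ironing is needed. For $\theta\le r_i$, $\varphi_i(\theta)=v^\star-z_i(\theta)$, and for $\theta>r_i$,
\[
\lambda_i(\theta)=\frac{z_i(\theta)-v^\star}{\vl-\theta}+\frac{R_i(r_i)-R_i(\theta)}{(\vl-\theta)^2f_i(\theta)} .
\]
Moreover, all robustly optimal DSIC mechanisms have the same allocation almost everywhere.
\end{corollary}

A sale is a special case. Take $v^\star=\vl=v>\overline w$, let $w_i=v-\theta_i$ be bidder $i$'s value, and let $vq_i-t_i$ be her payment. Then $G^*=\underline w$, and subsidy-free means that payments are nonnegative. If $w_i$ has density $h_i$ and monopoly revenue $\Pi_i$, the formula in Corollary \ref{cor:regular} becomes
\[
\lambda_i=\frac{\Pi_i}{w_i^2h_i(w_i)}-1,
\]
which gives the index in the Introduction. For example, take two bidders with values uniform on $[1,10]$. Myerson's auction earns $4.53$ and guarantees nothing. The second-price auction earns $4$ and guarantees $1$. The soft reserve earns $4.22$ and also guarantees $1$.

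The new index need not agree with virtual values. The proofs do not use that bidders share the upper bound $\overline w$, so let $w_i$ be uniform on $[\underline w,\overline w_i]$ with $\overline w_i>2\underline w$. Virtual values rank bidders by $w_i-\overline w_i/2$. Below the reserves, the optimal auction ranks them by $w_i/\overline w_i$.

\begin{corollary}[all-or-nothing robustness]\label{cor:frontier}
For any $\alpha\in[0,1]$, the objective $(1-\alpha)W(M)+\alpha G(M)$ is maximized over DSIC mechanisms either by Myerson's auction or by Myerson-with-a-soft-reserve with $\gamma=1$.
\end{corollary}

\noindent\emph{Proof}: Myerson's auction has a nonnegative guarantee, so it is at least as good as any mechanism with $G(M)\le0$. Over guarantees in $(0,G^*]$, the best payoff (\ref{eq:value}) is affine and tends to $W^{\rm B}$ at zero. Hence one of the two endpoints is optimal. \QED

\subsection{Beyond linear values}

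Now let $V^\star$ and $\Vl$ be any functions satisfying the general assumptions of Section \ref{sec:model}. For $\tau\in\Theta$, let $\mathcal Q(\tau)$ be the set of weakly decreasing $q:[\tlb,\tau]\to[0,\qb]$ such that
\begin{equation}\label{eq:onecon}
\Vl(q(\theta))-\theta q(\theta)-\int_\theta^\tau q(y)\dd y\ge g\qquad\forall\,\theta\in[\tlb,\tau].
\end{equation}
In place of (\ref{eq:Jlin}), take
\begin{equation}\label{eq:Jgen}
J_i(\tau)=\max_{q\in\mathcal Q(\tau)}\int_{\tlb}^{\tau}\big[V^\star(q(\theta))-z_i(\theta)q(\theta)\big]\dd F_i(\theta).
\end{equation}
For $\tau=\tub$, this is MPP's program. For lower $\tau$, it is their program with costs above $\tau$ removed and the required guarantee unchanged.

\begin{proposition}[the best single-source auction]\label{prop:single}
The following normalized mechanism is robustly optimal among single-source DSIC mechanisms. The winner $i$ is chosen by the score rule for (\ref{eq:Jgen}) and supplies $q_{i,\tau_i}(\theta_i)$, where $q_{i,\tau}$ solves (\ref{eq:Jgen}). Its payoff is $\E[\max_i\sigma_i(\theta_i)]$.
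\end{proposition}

The schedule is explicit in MPP's leading case. Assume smooth demand and $\gamma=1$. Let $\qbm_i(\theta)$ maximize $V^\star({\rm q})-z_i(\theta){\rm q}$ over $[0,\qb]$, and define
\[
I(\theta)=\{{\rm q}\in[0,\qb]:\Vl({\rm q})-\theta{\rm q}\ge G^*\}=[k(\theta),K(\theta)].
\]
These intervals shrink to $\{\ql\}$ as $\theta$ rises to $\tub$. The lower end satisfies $\Vl(k(\theta))-\theta k(\theta)=G^*$ and is positive, continuous, and strictly increasing. Consider the condition
\begin{equation}\label{eq:floor}
q_i^\star\equiv\max\{\qbm_i,\ql\}\in\mathcal Q(\tub).\tag{F}
\end{equation}
For a regular seller, (\ref{eq:floor}) holds exactly when MPP's Baron-Myerson-with-quantity-floor is robustly optimal in their model. In particular, it holds when $V^\star=\Vl$ (MPP, Proposition 1 and Corollary 3).

\begin{corollary}[a floor set by the losing bids]\label{cor:floor}
Suppose demand is smooth, $\gamma=1$, and seller $i$ is regular and satisfies (\ref{eq:floor}). Then $q_{i,\tau}=\max\{\qbm_i,k(\tau)\}$ solves (\ref{eq:Jgen}).
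\end{corollary}

\noindent\emph{Proof}: Every $q\in\mathcal Q(\tau)$ satisfies $q\ge q(\tau)\ge k(\tau)$, and the stated schedule is pointwise optimal given this bound. It remains to check (\ref{eq:onecon}). Where $\qbm_i(\theta)\ge\ql$, the quantity equals $q_i^\star(\theta)$ and the rent is no larger than under $q_i^\star$, so (\ref{eq:floor}) applies. Elsewhere, ${\rm q}=q_{i,\tau}(\theta)$ lies in $[k(\tau),\ql]\subseteq I(\tau)$, and the left side of (\ref{eq:onecon}) is at least $\Vl({\rm q})-\tau{\rm q}\ge G^*$. \QED

\section{Smooth demand and the form of the award}\label{sec:smooth}

With linear values, the auction of Proposition \ref{prop:main} uses one supplier and cannot be improved by using more. This section shows that smooth demand is different. Throughout, demand is smooth, $\gamma=1$, and sellers have a common distribution $F$, so we drop seller subscripts. Write $\bar F=1-F$.

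We say that \emph{the floor binds} if $P^\star(\ql)<z(\tub)$, or equivalently $\qbm(\tub)<\ql$. This is always the case when $V^\star=\Vl$.

\subsection{Split awards}

\begin{proposition}[single sourcing is suboptimal]\label{prop:split}
Suppose the floor binds. For every $n\ge2$, some approved DSIC mechanism yields strictly more than every approved single-source DSIC mechanism. It can be chosen to divide $\ql$ equally among all sellers whenever all costs exceed a cutoff $b<\tub$.
\end{proposition}

To see why, suppose the winner's rivals all have costs within $\varepsilon$ of $\tub$. Their competition saves the buyer an amount of order $\varepsilon$. Surplus is flat at $\ql$, so this saving lets her lower the floor by an amount of order $\sqrt\varepsilon$. The value of the saving is thus very concave, and she would like it not to vary with the rivals' exact bids. Sharing the contract among high-cost sellers replaces the saving by its mean, to first order. The gain is of order $\varepsilon^{n-1/2}$. The only loss arises when all $n$ costs are high, which has probability of order $\varepsilon^n$.

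\subsection{Bayesian incentives and payments to losers}

Suppose sellers are regular, and let $\theta_{\min}=\min_i\theta_i$. Even a buyer who observed costs would have to choose $Q\in I(\theta_{\min})$ to obtain approval. The next result gives conditions under which approval restricts the designer no further.

\begin{defn}
The \textbf{clipped Baron--Myerson} allocation buys only from the lowest-cost seller, with ties broken by label. The quantity is $q^\circ(\theta_{\min})$, where $q^\circ(\theta)$ is the point of $I(\theta)$ closest to $\qbm(\theta)$.
\end{defn}

\begin{proposition}[optimality of clipped Baron--Myerson]\label{prop:bayes}
Suppose sellers are regular and one of the following holds:
\begin{enumerate}
\item[(a)] $f$ is weakly decreasing and (\ref{eq:floor}) holds, with any $n\ge2$;
\item[(b)] $\Vl(\qbm(\tlb))-\tlb\qbm(\tlb)>G^*$ and $n$ is sufficiently large.
\end{enumerate}
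(1) A robustly optimal BIC mechanism exists, and every such mechanism has the clipped Baron--Myerson allocation almost everywhere. (2) If the floor binds, every such mechanism pays losing sellers with positive probability and yields strictly more than any approved DSIC mechanism.
\end{proposition}

When the floor binds, output is not monotone in the winner's cost. It falls below $\ql$ and then climbs back along $k$. On the rising part, the authority claims the entire surplus. High-cost sellers therefore receive their information rents when they lose to a low-cost rival, which is when the buyer has a surplus to spare. Case (b) allows substantial demand uncertainty. In that case, with enough competition, the designer leaves $\qbm$ undistorted wherever it lies in $I$.

\section{Conclusions}\label{sec:conc}

With linear values, worst-case approval has an exact price and a simple remedy. The designer keeps Myerson's reserves but makes them soft, and she ranks the bidders who miss them by the cost of obtaining the guarantee from them. With smooth demand, approval also affects how many sellers supply and which of them are paid.

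Several problems remain open. We have not found the best dominant-strategy mechanism with split awards, or the best Bayesian mechanism under smooth demand outside the cases of Proposition \ref{prop:bayes}. Proposition \ref{prop:main} also uses the fact that any one seller can deliver the guarantee alone. This can fail when sellers have capacity limits or different cost ceilings.

\appendix
\section{Appendix}

\subsection{Proofs of Section \ref{sec:auctions}}

\textbf{Proof of Lemma \ref{lem:scores}}. We use standard facts about the least concave majorant of a bounded upper semicontinuous function on $[0,1]$. It is continuous and agrees with the function at both endpoints. It is affine near any point where the two differ.

In particular, $\bar J_i(0)=0$, so $\int_{\tlb}^\tau\sigma_i\dd F_i=\bar J_i(F_i(\tau))\ge J_i(\tau)$. If the inequality is strict, then $\tau$ is interior and $\sigma_i$ is constant near $\tau$. Given $\bt_{-i}$, seller $i$ then either wins throughout a neighborhood of $\tau$ or loses throughout it, so $\tau$ is not her threshold. It follows that $\E[J_i(\tau_i)]=\E[\sigma_i(\theta_i)\one\{i\text{ wins}\}]$. Summing over $i$ completes the proof. \QED

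\noindent\textbf{Proof of Proposition \ref{prop:main}}. The proof has three steps.

\noindent\textsc{Step 1: the auction is approved and attains (\ref{eq:value}).} Given $\bt_{-i}$, seller $i$ faces a posted price for each share, and she supplies a share when her cost is below its price. The auction is therefore DSIC and satisfies ex-post participation. All prices are at most $\tub<\vl$, so it is subsidy-free.

If the winner has $\tau_i\le r_i$, the left side of (\ref{eq:approval}) is $\vl-\tau_i\ge G^*\ge g$. Otherwise it is at least $s(\tau_i)(\vl-\tau_i)=g$. So the auction is approved.

Given $\bt_{-i}$, the designer's expected payoff from seller $i$ is $R_i(\tau_i)$ if $\tau_i\le r_i$, and $s(\tau_i)R_i(\tau_i)+(1-s(\tau_i))R_i(r_i)$ otherwise. In both cases it equals $J_i(\tau_i)$. By Lemma \ref{lem:scores}, the total payoff is $\E[\max_i\sigma_i]$. If some $\theta_i\le r_i$, then $\max_i\sigma_i=\max_i\varphi_i$ and $\min_i\lambda_i=0$. If not, then $\max_i\varphi_i=0$ and $\max_i\sigma_i=-g\min_i\lambda_i$. This gives (\ref{eq:value}).

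\noindent\textsc{Step 2: an inequality for one seller.} Let $\Phi_i(p)=\int_{\tlb}^p\varphi_i\dd F_i$ and $\Lambda_i(p)=\int_{\tlb}^p\lambda_i\dd F_i$. We claim that
\begin{equation}\label{eq:key}
R_i(p)+(\vl-p)\Lambda_i(p)\le\Phi_i(p)\qquad\forall\,p\in\Theta .
\end{equation}
For $p\le r_i$, we have $\Lambda_i(p)=0$, and (\ref{eq:key}) is Lemma \ref{lem:scores}. For $p>r_i$, we have $\Phi_i(p)=R_i(r_i)$. Also, $\Lambda_i(p)$ is the value of a minorant of $L_i$, so $\Lambda_i(p)\le L_i(p)$. The definition of $L_i$ then gives (\ref{eq:key}).

Take any BIC mechanism, and let $m_i=\vl q_i-t_i$. Since $x_i$ is nonnegative and weakly decreasing, there is a finite measure $\mu_i$ on $\Theta$ such that $x_i(\theta)=\mu_i([\theta,\tub])$ for almost every $\theta$. By the envelope formula, the interim transfer is almost everywhere
\[
\theta x_i(\theta)+U_i(\theta)=\int_{[\theta,\tub]}p\dd\mu_i(p)+U_i(\tub).
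\]
Fubini's theorem, $U_i(\tub)\ge0$, and (\ref{eq:key}) yield
\begin{align}
\E\big[v^\star q_i-t_i+\lambda_i(\theta_i)m_i\big]
&=\int\big[R_i(p)+(\vl-p)\Lambda_i(p)\big]\dd\mu_i(p)-U_i(\tub)\big(1+\E[\lambda_i]\big)\nonumber\\
&\le\int\Phi_i(p)\dd\mu_i(p)=\E[\varphi_i(\theta_i)q_i].\label{eq:oneagent}
\end{align}

\noindent\textsc{Step 3: adding up.} Suppose the mechanism is also approved and subsidy-free. Then $m_i\ge0$ and $\sum_im_i\ge g$. Together with $\sum_iq_i\le1$, this gives, at every profile,
\begin{equation}\label{eq:two}
\sum_i\lambda_im_i\ge g\min_i\lambda_i\qquad\text{and}\qquad\sum_i\varphi_iq_i\le\max_i\varphi_i .
\end{equation}
Summing (\ref{eq:oneagent}) over $i$ and using (\ref{eq:two}) shows that $W(M)$ is at most (\ref{eq:value}).

Finally, take any approved DSIC mechanism. Its normalization is approved, is subsidy-free, and has a weakly higher payoff. The same bound therefore applies. \QED

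\noindent\textbf{Proof of Corollary \ref{cor:regular}}. As a function of the quantile $\xi=F_i(p)$, $R_i$ has derivative $v^\star-z_i$ and is strictly concave. This gives the formula for $\varphi_i$. On $[F_i(r_i),1]$, $R_i$ is decreasing, and
\[
L_i=\big(R_i(r_i)-R_i\big)\cdot\xi\cdot\frac1{R_i-(v^\star-\vl)\xi}.
\]
The last denominator equals $\xi(\vl-p)>0$ and is concave and decreasing in $\xi$. All three factors are thus nonnegative, increasing, and convex. The first is strictly convex and the others are positive, so $L_i$ is strictly convex in $\xi$. Differentiating gives the formula for $\lambda_i$.

Scores are now strictly decreasing, so ties have probability zero. A robustly optimal DSIC mechanism is normalized for almost every $\bt_{-i}$, and it satisfies (\ref{eq:two}) with equality almost everywhere. Where some $\theta_j<r_j$, the second equality gives the whole unit to the seller with the highest score.

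Where all $\theta_j>r_j$, the first equality forces $m_i=g\one\{\theta_i<\tau_i\}$. For fixed $\bt_{-i}$, represent $q_i(\cdot,\bt_{-i})$ by a measure $\mu$ as in Step 2 above. Then $m_i=\int_{[\theta_i,\tub]}(\vl-p)\dd\mu(p)$ for almost every $\theta_i$. This determines $\mu$ on $(r_i,\tub]$, and hence $q_i$ for almost every $\theta_i>r_i$. \QED

\noindent\textbf{Proof of Proposition \ref{prop:single}}. We first check that the mechanism is well defined. By Helly's theorem, the weakly decreasing functions $\Theta\to[0,\qb]$ form a compact set in $L^1$. The set of pairs $(\tau,q)$ satisfying (\ref{eq:onecon}) for almost every $\theta<\tau$ is closed. It contains $(\tau,\ql)$ for every $\tau$, and the objective in (\ref{eq:Jgen}) is continuous in $(\tau,q)$.

A continuous objective maximized over a nonempty, closed-graph correspondence between compact metric spaces has an upper semicontinuous value and a Borel maximizer \citep[Chapters 17--18]{AB06}. For $\tau>\tlb$, take the version of the maximizer that is left-continuous on $(\tlb,\tau]$ and right-continuous at $\tlb$. This version satisfies (\ref{eq:onecon}) everywhere. For $\tau=\tlb$, take $\ql$. The integrand is bounded, so $|J_i|\le CF_i$ and Lemma \ref{lem:scores} applies.

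In the proposed mechanism, each $q_i$ is weakly decreasing in $\theta_i$, so the mechanism is DSIC. Losers receive nothing, and the winner's rent is the integral in (\ref{eq:onecon}). Hence it is approved. By (\ref{eq:W}) and Lemma \ref{lem:scores}, its payoff is $\E[\max_i\sigma_i]$.

Now take any approved single-source DSIC mechanism $M$. Since $g>0$ and transfers are nonnegative, exactly one seller supplies at almost every profile. Let $\tau_i'(\bt_{-i})$ be the supremum of the costs at which $q_i>0$, or $\tlb$ if there are none. For almost every $\bt_{-i}$, approval implies that $q_i(\cdot,\bt_{-i})$ satisfies (\ref{eq:onecon}) with $\tau=\tau_i'$ at almost every $\theta_i<\tau_i'$. Moreover, $V^\star(Q)=\sum_iV^\star(q_i)$ almost everywhere. By (\ref{eq:W}) and Lemma \ref{lem:scores},
\[
W(M)\le\sum_i\E[J_i(\tau_i')]\le\sum_i\E\big[\sigma_i\one\{q_i>0\}\big]\le\E\big[\max_i\sigma_i\big].
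\]
\QED

\subsection{Proofs of Section \ref{sec:smooth}}

\textbf{Proof of Proposition \ref{prop:split}}. Write $b=\tub-\varepsilon$. All limits are taken as $\varepsilon\downarrow0$. Let $S_b(q)$ be the objective in (\ref{eq:Jgen}) with $\tau=b$, and let $\kappa=-\underline P'(\ql)/2>0$.

For $\tau=\tub-\delta\in[b,\tub]$ and $\rho\in[0,\delta\ql]$, let $k(\tau,\rho)$ be the smallest ${\rm q}$ with $\Vl({\rm q})-\tau{\rm q}-\rho\ge G^*$. It lies in $(0,\ql]$ and satisfies this inequality with equality. Writing $d=\ql-k(\tau,\rho)$, we get
\[
G^*-\big[\Vl(\ql-d)-\tub(\ql-d)\big]=\delta\ql-\rho-\delta d .
\]
The right side is at most $\varepsilon\ql$, so $d\to0$. The left side is then $\kappa d^2(1+o(1))$. It follows that $d=O(\sqrt\varepsilon)$ and that, uniformly in $(\tau,\rho)$,
\begin{equation}\label{eq:sqrt}
\ql-k(\tau,\rho)=\sqrt{(\delta\ql-\rho)/\kappa}+o(\sqrt\varepsilon).
\end{equation}
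Because the floor binds, we can fix $\theta_0\in(\tlb,\tub)$, $k_0\in(0,\ql)$, and $c_0>0$ such that $z(\theta)-P^\star(k_0)\ge c_0$ on $[\theta_0,\tub]$.

\begin{lemma}[lowering the floor]\label{lem:lower}
There is $c>0$ such that the following holds for all small $\varepsilon$. Let $q\in\mathcal Q(b)$, $\rho\in[0,\varepsilon\ql]$, and $\Delta\ge\rho/(b-\theta_0)$, and suppose $q\ge k(b,\rho)+\Delta$. Let $q'$ equal $q$ on $[\tlb,\theta_0]$ and $k(b,\rho)$ on $(\theta_0,b]$. Then $q'$ is weakly decreasing, $S_b(q')\ge S_b(q)+c\Delta$, and
\begin{equation}\label{eq:rho}
\Vl(q'(\theta))-\theta q'(\theta)-\int_\theta^bq'(y)\dd y-\rho\ge G^*\qquad\forall\,\theta\le b .
\end{equation}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem:lower}}. Monotonicity is immediate. For $\theta>\theta_0$, (\ref{eq:rho}) is the definition of $k(b,\rho)$. For $\theta\le\theta_0$, the quantity is unchanged and the integral falls by at least $\Delta(b-\theta_0)\ge\rho$.

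For small $\varepsilon$, $k(b,\rho)\ge k_0$. On $(\theta_0,b]$, virtual surplus therefore has slope at most $-c_0$ between the new and old quantities. The gain is at least $c_0\Delta(F(b)-F(\theta_0))$. \hfill$\blacksquare$

\medskip
Let $M^{\rm S}$ be the mechanism of Proposition \ref{prop:single}, with a common score $\sigma$ and common schedules $q_\tau$. It suffices to improve on $M^{\rm S}$.

\noindent\textsc{Step 1: choosing the cutoff.} The constraint at $\tub$ forces $q_{\tub}(\tub)=\ql$, so $q_{\tub}\ge\ql$. The restriction of $q_{\tub}$ to $[\tlb,b]$ belongs to $\mathcal Q(b)$ and has value at least $J(\tub)-O(\varepsilon)$. Apply Lemma \ref{lem:lower} with $\rho=0$ and $\Delta=\ql-k(b,0)$. By (\ref{eq:sqrt}), $(J(b)-J(\tub))/\bar F(b)\to\infty$.

Since $\bar J(F(b))\ge J(b)$ and $\bar J(1)=J(\tub)$, it follows that $\sigma(\theta)\to-\infty$ as $\theta\uparrow\tub$. From now on, take $b=\max\{\theta:\sigma(\theta)\ge-N\}$ with $N$ large. The maximum exists by left-continuity, is below $\tub$, and tends to $\tub$ as $N\to\infty$. Call costs above $b$ \emph{high} and the others \emph{low}. Every low cost has a strictly greater score than every high cost. Let $\pi=\bar F(b)$, which is of order $\varepsilon$.

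\noindent\textsc{Step 2: thresholds are dispersed.} Choose a seller uniformly at random, and draw her rivals' costs conditional on all of them being high. Let $\tau\ge b$ be her threshold in $M^{\rm S}$, and let $Y=\bar F(\tau)/\pi\in[0,1]$. Then $Y$ is the probability that she loses, given her rivals' costs and given that her own cost is high. Exactly $n-1$ sellers lose at each profile, so
\[
\E[Y]=\beta\equiv(n-1)/n\ge1/2 .
\]
Conditional on all costs being high, the event that $\bar F(\theta_j)\le\pi/4$ for every $j$ has probability $4^{-n}$. On this event the winner has $\tau_i\ge\theta_i$, so $\bar F(\tau_i)/\pi\le1/4$. Hence $\Pr(Y\le1/4)\ge4^{-n}/n$, and
\begin{equation}\label{eq:jensen}
\sqrt\beta-\E\sqrt Y=\frac{\E\big[(\sqrt Y-\sqrt\beta)^2\big]}{2\sqrt\beta}\ge\frac{(\sqrt\beta-1/2)^2}{2n\,4^n}\equiv c_n>0 .
\end{equation}

\noindent\textsc{Step 3: a better schedule.} On $[\tlb,b]$, let $\hat q=\E[q_\tau]$. The restriction of each $q_\tau$ belongs to the convex set $\mathcal Q(b)$. Thus $\hat q\in\mathcal Q(b)$, and concavity gives $S_b(\hat q)\ge\E[S_b(q_\tau)]$.

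We have $q_\tau\ge k(\tau,0)$. Because $f$ is continuous and positive, $(\tub-\tau)/\varepsilon=Y+o(1)$ uniformly. Set $\rho=\varepsilon\ql/n$. By (\ref{eq:sqrt}),
\[
\hat q\ge\ql-\sqrt{\varepsilon\ql/\kappa}\;\E\sqrt Y-o(\sqrt\varepsilon),\qquad
k(b,\rho)=\ql-\sqrt{\varepsilon\ql/\kappa}\,\sqrt\beta+o(\sqrt\varepsilon).
\]
By (\ref{eq:jensen}), for small $\varepsilon$, Lemma \ref{lem:lower} applies to $\hat q$ with $\Delta=(c_n/2)\sqrt{\varepsilon\ql/\kappa}$. It produces a schedule $q'$ that satisfies (\ref{eq:rho}) and $S_b(q')\ge\E[S_b(q_\tau)]+c\Delta$.

\noindent\textsc{Step 4: the split award.} Change seller $i$'s quantity only when all her rivals are high. In that case she supplies $q'(\theta_i)$ if she is low and $\ql/n$ if she is high. Use normalized transfers. For small $\varepsilon$, $q'\ge k(b,\rho)\ge\ql/n$, so the new mechanism $M'$ is DSIC. It is feasible and approved, as three cases show.
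\begin{enumerate}
\item[(i)] If at least two sellers are low, everyone has a low rival, and nothing changes.
\item[(ii)] If exactly one seller is low, the others supply and receive nothing. Her rent is $\int_{\theta_i}^bq'(y)\dd y+\varepsilon\ql/n$, so approval is (\ref{eq:rho}).
\item[(iii)] If all are high, the buyer obtains $\ql$ at unit price $\tub$, which yields $G^*$.
\end{enumerate}
Case (iii) has probability $\pi^n$, and virtual surplus is bounded. By (\ref{eq:W}),
\[
W(M')-W(M^{\rm S})\ge n\pi^{n-1}\big(S_b(q')-\E[S_b(q_\tau)]\big)-O(\pi^n)\ge n\pi^{n-1}c\Delta-O(\pi^n).
\]
Since $\Delta$ is of order $\sqrt\varepsilon$ and $\pi$ is of order $\varepsilon$, this is positive for small $\varepsilon$. \QED

\noindent\textbf{Proof of Proposition \ref{prop:bayes}}. \textbf{Part 1}. The proof has four steps.

\noindent\textsc{Step 1: an upper bound.} Participation gives $\sum_it_i\ge\theta_{\min}Q$, so approval requires $Q\in I(\theta_{\min})$. Regularity gives $\sum_iz(\theta_i)q_i\ge z(\theta_{\min})Q$. By (\ref{eq:W}), every approved BIC mechanism satisfies
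\[
W(M)\le\E\big[V^\star(q^\circ(\theta_{\min}))-z(\theta_{\min})q^\circ(\theta_{\min})\big].
\]
Since $V^\star$ is strictly concave, $z$ is strictly increasing, and $Q>0$, equality requires the clipped allocation almost everywhere. It remains to attain the bound.

\noindent\textsc{Step 2: monotonicity.} The interim quantity is $x=q^\circ\bar F^{n-1}$, where $q^\circ=\max\{k,\min\{\qbm,K\}\}$. Both $\qbm$ and $K$ are weakly decreasing, so it suffices to show that $k\bar F^{n-1}$ is weakly decreasing. For $\theta<\tub$,
\[
k(\theta)\bar F(\theta)^{n-1}=\big[(\tub-\theta)k(\theta)\big]\cdot\frac{\bar F(\theta)^{n-1}}{\tub-\theta}.
\]
The first factor equals $G^*-[\Vl(k(\theta))-\tub k(\theta)]$. It is decreasing because $k$ increases and stays in $[0,\ql]$. The second factor is weakly decreasing if $(n-1)f(\theta)(\tub-\theta)\ge\bar F(\theta)$ for all $\theta$. This holds if $f$ is weakly decreasing, and also if $n-1\ge\max f/\min f$.

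Let $U(\theta)=\int_\theta^{\tub}x(y)\dd y$. We now need rents $u_i\ge0$ with $\E[u_i\mid\theta_i]=U(\theta_i)$ and
\begin{equation}\label{eq:budget}
\sum_iu_i\le B(\theta_{\min}),\qquad\text{where }B(\theta)\equiv\Vl(q^\circ(\theta))-\theta q^\circ(\theta)-G^*\ge0 .
\end{equation}
The transfers $t_i=\theta_iq_i+u_i$ then give an approved BIC mechanism that attains the bound. Write $y_i=\min_{j\ne i}\theta_j$.

\noindent\textsc{Step 3: rents in case (a).} Condition (\ref{eq:floor}) gives $\qbm(\tub)\le\ql$, while $\qbm(\tlb)>\ql$. Let $\theta^\star$ solve $\qbm(\theta^\star)=\ql$. Then $z(\theta^\star)=P^\star(\ql)\ge\tub$. Since $f$ is weakly decreasing,
\[
F(\theta^\star)\ge f(\theta^\star)(\tub-\theta^\star)\ge\bar F(\theta^\star),
\]
so $\bar F(\theta^\star)\le1/2$.

Condition (\ref{eq:floor}) also gives $\qbm\le K$. Hence there is $\theta^c\in[\theta^\star,\tub]$ such that $q^\circ=\qbm$ on $[\tlb,\theta^c]$ and $q^\circ=k$ on $[\theta^c,\tub]$. Define
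\[
u_i=\int_{\theta_i}^{\tub}q^\circ(y)\one\big\{y<\min\{\theta^c,y_i\}\big\}\dd y
+\frac{U(\max\{\theta_i,\theta^c\})}{1-\bar F(\theta^\star)^{n-1}}\,\one\{y_i\le\theta^\star\}.
\]
The first term has interim mean $U(\theta_i)-U(\max\{\theta_i,\theta^c\})$, so $\E[u_i\mid\theta_i]=U(\theta_i)$.

The first term is positive only for the winner. To bound the second, note that $\bar F$ is convex and vanishes at $\tub$. Therefore
\[
U(\theta^c)\le\ql\int_{\theta^c}^{\tub}\bar F(y)^{n-1}\dd y\le\frac{\ql(\tub-\theta^c)}n\,\bar F(\theta^c)^{n-1}.
\]
Also $\bar F(\theta^c)^{n-1}\le1/2\le1-\bar F(\theta^\star)^{n-1}$. The second terms thus sum to at most $\ql(\tub-\theta^c)$. They all vanish if $\theta_{\min}>\theta^\star$. We check (\ref{eq:budget}) at $\theta=\theta_{\min}$ in three cases.
\begin{enumerate}
\item[(i)] If $\theta\le\theta^\star$, then (\ref{eq:floor}) gives
\[
B(\theta)\ge\int_\theta^{\tub}q^\star(y)\dd y\ge\int_\theta^{\theta^c}q^\circ(y)\dd y+\ql(\tub-\theta^c)\ge\sum_iu_i .
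\]
\item[(ii)] If $\theta^\star<\theta<\theta^c$, then $q^\circ(\theta)\in[k(\theta^c),\ql]\subseteq I(\theta^c)$. Hence $B(\theta)\ge(\theta^c-\theta)q^\circ(\theta)\ge\sum_iu_i$.
\item[(iii)] If $\theta>\theta^\star$ and $\theta\ge\theta^c$, all rents are zero.
\end{enumerate}

\noindent\textsc{Step 4: rents in case (b).} By continuity, there are $\hat\theta\in(\tlb,\tub)$ and $\eta>0$, independent of $n$, such that $B\ge\eta$ on $[\tlb,\hat\theta]$. Define
\[
u_i=\begin{cases}
U(\theta_i)\,\one\{i\text{ wins}\}/\bar F(\theta_i)^{n-1}&\text{if }\theta_i\le\hat\theta,\\
U(\theta_i)\,\one\{y_i\le\hat\theta\}/\big(1-\bar F(\hat\theta)^{n-1}\big)&\text{if }\theta_i>\hat\theta.
\end{cases}
\]
The interim mean is $U(\theta_i)$. All rents vanish when $\theta_{\min}>\hat\theta$. Otherwise, the bound $U(\theta)\le\qb\,\bar F(\theta)^n/(n\min f)$ gives
\[
\sum_iu_i\le\frac{\qb}{\min f}\Big(\frac1n+\frac{\bar F(\hat\theta)^n}{1-\bar F(\hat\theta)^{n-1}}\Big).
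\]
This is below $\eta$ for large $n$, which proves (\ref{eq:budget}).

\medskip
\noindent\textbf{Part 2}. If the floor binds, then $q^\circ=k$ on some interval $(\theta',\tub]$. On this interval $B=0$. In a robustly optimal BIC mechanism, all rents therefore vanish at almost every profile with $\theta_{\min}>\theta'$. A seller with cost in $(\theta',\tub)$ has a positive interim rent and obtains none of it when she wins. She must be paid with positive probability when she loses.

Finally, when $y_i>\theta'$, the clipped allocation is strictly increasing in $\theta_i$ on $(\theta',y_i)$. No DSIC allocation agrees with it almost everywhere. By Step 1, every approved DSIC mechanism falls strictly short of the bound. \QED

\end{document}
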